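\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\title[Existence of higher-rank graphs]{On the existence of higher-rank graphs with prescribed coordinate matrices}
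\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any two commuting nonnegative integer matrices are the coordinate matrices of a $2$-graph, but for
three or more matrices the associativity condition intervenes. We prove that every finite family of
commuting diagonalisable primitive matrices has a common power which comes from a higher-rank
graph, and we use this to construct commuting automorphisms of shifts of finite type. We then find
a parity obstruction which, for some such families, excludes every odd power and shows that the
associated dimension module is not the graded $K$-theory of any finite $k$-graph. We finish by
showing that without primitivity it is undecidable whether any power comes from a $3$-graph, and
that recognising the skeletons of $3$-graphs is NP-complete.
\end{abstract}

\maketitle

\section{Introduction}

A $k$-graph can be pictured as a directed graph with edges of $k$ colours, together with rules for
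reordering the colours along a path. Kumjian and Pask \cite{KP2000} introduced $k$-graphs as models
for $C^*$-algebras, and many invariants of these algebras are computed from the \emph{coordinate
matrices} $A_1,\dots,A_k$, which count the edges of each colour. When $k=1$ every nonnegative
integer matrix occurs, so one can manufacture examples by first deciding on the invariants and then
writing down a matrix. To work in the same way in higher rank, one needs to know which families of
matrices come from $k$-graphs.

The matrices have to commute, and for $k=2$ this is enough \cite[Section~6]{KP2000}. In general,
results of Fowler and Sims \cite{FS2002}, made explicit by Hazlewood, Raeburn, Sims and Webster in
\cite[Theorems~4.4 and~4.5]{HRSW}, identify $k$-graphs with coloured graphs carrying a complete
collection of squares which is associative. This tells us how to check a proposed collection of
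squares, but not how to find one. If each colour has about $n$ edges at each vertex, then
associativity imposes about $n^3$ equations on about $n^2$ unknowns, and an example of Spielberg
reproduced in \cite[Section~5]{KPS2011} shows that there may be no solution. The condition is
automatic when all products of three distinct coordinate matrices have entries in $\{0,1\}$
\cite{RSt1999}, and further solutions come from buildings and cube complexes \cite{LV2024,RSt1999},
or from products, pullbacks and coverings of known $k$-graphs \cite{KP2000,KPS2011}. But in these
constructions the matrices are an output, and they are very special.

We show that the matrices can be prescribed, provided that we pass to powers. Our main result,
Theorem~\ref{thm:existence}, says that if $A_1,\dots,A_k$ are commuting diagonalisable primitive
matrices, then $A_1^p,\dots,A_k^p$ are the coordinate matrices of a $k$-graph for some $p$. There
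is no restriction on $k$ or on the eigenvalues, and no vertices are added. When there are at least
two vertices, we can arrange that the $C^*$-algebra of this $k$-graph is simple. The proof
uses three operations on $k$-graphs which we set up in Section~\ref{sec:new}. It realises a power
of each $A_i$ as a root of a polynomial whose companion matrix is visibly part of a higher-rank
graph, and then spends one additional colour on discarding the other roots. In
Section~\ref{sec:existence} we also give an application to symbolic dynamics. Each automorphism of
the dimension group of a mixing shift of finite type is known to lift to an automorphism of some
power of the shift \cite{BLR1988,HKS2022}. We show that, in the diagonalisable case and up to
finite index, commuting automorphisms have commuting lifts.

The last two sections show that neither the choice of power nor the primitivity is an artefact of
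the proof. In Section~\ref{sec:parity} we construct eleven commuting diagonalisable matrices with
positive entries, no odd powers of which come from an $11$-graph. Their dimension module is
therefore outside the range, on finite $11$-graphs, of the graded $K$-theory studied in
\cite{HMPS2025}. In Section~\ref{sec:undecidable} we prove that for three commuting diagonalisable
matrices which need not be primitive, no algorithm can decide whether the conclusion of
Theorem~\ref{thm:existence} holds. The same construction shows that deciding whether a
$3$-coloured graph admits an associative complete collection of squares is NP-complete. Two
questions which we have not settled are recorded in Remarks \ref{rmk:open1} and~\ref{rmk:open2}.

\section{Background}

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that
composition is a bijection from $\{(\mu,\nu)\in\Lambda^m\times\Lambda^n : s(\mu)=r(\nu)\}$ to
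$\Lambda^{m+n}$ for all $m,n$; here $\Lambda^n=d^{-1}(n)$. We write $v\Lambda^n w$ for the set of
paths of degree $n$ with range $v$ and source $w$. All our $k$-graphs are \emph{finite}, meaning
that each $\Lambda^n$ is finite. The coordinate matrices are given by
$A_i(v,w)=|v\Lambda^{e_i}w|$, and the matrix $A^n:=A_1^{n_1}\cdots A_k^{n_k}$ has entries
$|v\Lambda^n w|$. We say that $\Lambda$ has \emph{no sources} if no $A_i$ has a zero row. For a
finite set $V$, we call a family $(A_1,\dots,A_k)$ in $M_V(\NN)$ \emph{realisable} if it is the
family of coordinate matrices of a $k$-graph.

The \emph{skeleton} of $\Lambda$ is the directed graph whose edges of colour $i$ are the elements
of $\Lambda^{e_i}$. A \emph{complete collection of squares} in a $k$-coloured graph consists, for
all $i\ne j$, of mutually inverse bijections between the paths coloured $ij$ and the paths coloured
$ji$ which preserve range and source. It is \emph{associative} if, for every path of three edges
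with distinct colours, the two ways of reversing the colours using three squares give the same
result. The factorisations in a $k$-graph form an associative complete collection of squares in its
skeleton, and every such collection arises from a $k$-graph which is unique up to isomorphism
\cite[Lemma~4.2, Theorems~4.4 and~4.5]{HRSW}.

Suppose that $\Lambda$ has no sources. It is \emph{aperiodic} if for each vertex $v$ and all $m\ne
n$ there are $l\in\NN^k$ and $\lambda\in v\Lambda^{(m\vee n)+l}$ whose segments $\lambda(m,m+l)$
and $\lambda(n,n+l)$ differ. If $\Lambda$ is aperiodic and $v\Lambda w\neq\emptyset$ for all $v,w$,
then $C^*(\Lambda)$ is simple \cite{HRSW,RS2007}.

A matrix in $M_V(\NN)$ is \emph{primitive} if some power of it has positive entries.
\emph{Diagonalisable} always means diagonalisable over $\CC$. Given a commuting family
$A=(A_1,\dots,A_k)$ in $M_V(\NN)$, we write $A_*=A_1\cdots A_k$. The \emph{dimension module} $G(A)$
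is the direct limit of the ordered groups $\ZZ^V$ under right multiplication by $A_*$, with the
action of $\ZZ^k$ induced by the $A_i$. For the coordinate matrices of a $k$-graph with no sources,
this is the graded Grothendieck group of the Kumjian--Pask algebra \cite{HMPS2025}. The next lemma
is Krieger's argument for shift equivalence (see \cite[\S7.5]{LM1995} and \cite{HMPS2025}).

\begin{lemma}\label{lem:SE}
If $G(C)\cong G(A)$ as ordered $\ZZ^k$-modules, then for all large $l$ there are matrices $U,W$
over $\NN$ such that $UW=C_*^l$, $WU=A_*^l$, and $C_iU=UA_i$ for all $i$.
\end{lemma}
\begin{proof}
Write $[\xi,j]$ for the class of a row vector $\xi$ at stage $j$. The isomorphism and its inverse
satisfy $[\xi,0]\mapsto[\xi U,j]$ and $[\eta,0]\mapsto[\eta W,j]$ for some $j$ and some $U,W$ over
$\NN$. After increasing $j$, equivariance gives $C_iU=UA_i$ and $A_iW=WC_i$. Since the maps are
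mutually inverse, $UWC_*^r=C_*^{2j+r}$ and $WUA_*^r=A_*^{2j+r}$ for all large $r$. Now replace $W$
with $WC_*^r=A_*^rW$.
\end{proof}

\section{Substitutions, extensions and corners}\label{sec:new}

Our first operation combines the products and pullbacks of \cite[Section~1]{KP2000}. Given square
matrices $T_1,\dots,T_k$ over a commutative ring, we write $\widehat T_i$ for the Kronecker product
$1\otimes\dots\otimes T_i\otimes\dots\otimes1$, in which the $j$th factor has the size of $T_j$.

\begin{lemma}\label{lem:substitution}
Let $\Lambda$ be an $l$-graph with coordinate matrices $C=(C_1,\dots,C_l)$, and let
$T_1,\dots,T_k$ be square matrices over $\NN[x_1,\dots,x_l]$. Then there is a $k$-graph
$\Lambda[T_1,\dots,T_k]$ whose coordinate matrices are the block matrices $\widehat T_i(C)$. In
particular, $(P_1(C),\dots,P_k(C))$ is realisable for all $P_i\in\NN[x_1,\dots,x_l]$.
\end{lemma}
\begin{proof}
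Let $\Delta_i$ be the $1$-graph with one edge in $a\Delta_i^1b$ for each monomial in $T_i(a,b)$,
counted with multiplicity. Sending each edge to the exponent of its monomial defines a functor
$\phi_i:\Delta_i\to\NN^l$. Put $\Delta=\Delta_1\times\dots\times\Delta_k$ and $\phi=\sum_i\phi_i$,
and consider the subcategory
\[
\Lambda[T_1,\dots,T_k]:=\{(\delta,\lambda)\in\Delta\times\Lambda : \phi(\delta)=d(\lambda)\}
\]
with degree map $(\delta,\lambda)\mapsto d(\delta)$. If $\delta=\delta'\delta''$, then $\lambda$
factors uniquely into paths of degrees $\phi(\delta')$ and $\phi(\delta'')$. So this is a
$k$-graph, and counting edges gives its coordinate matrices.
\end{proof}

\begin{defn}
Let $\Lambda$ be an $l$-graph. A matrix $Z\in M_{\Lambda^0}(\NN)$ \emph{extends} $\Lambda$ if there
is an $(l+1)$-graph $\Lambda^+$ with last coordinate matrix $Z$ whose paths with degrees in
$\NN^l\times\{0\}$ form $\Lambda$.
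\end{defn}

In the language of \cite{KPS2011}, $Z$ is the matrix of a $\Lambda$ endomorph. The point of the
next lemma is that such matrices can be added, even when we do not know how to place them in one
$(l+2)$-graph.

\begin{lemma}\label{lem:extension}
Let $\Lambda$ be an $l$-graph with coordinate matrices $C$, and suppose that $Z$ and $Z'$ extend
$\Lambda$. Then
\begin{enumerate}
\item $Z+Z'$ extends $\Lambda$;
\item $C^nZ$ extends $\Lambda$ for each $n\in\NN^l$; and
\item the block-diagonal matrix $1\otimes Z$ extends each $\Lambda[T_1,\dots,T_k]$.
\end{enumerate}
If $l=1$, then every matrix over $\NN$ which commutes with $C_1$ extends $\Lambda$.
\end{lemma}
\begin{proof}
For (1), glue the skeletons of the two extensions along that of $\Lambda$, and keep all their
squares. A path with distinct colours contains at most one edge of colour $l+1$, so it and its
rearrangements all lie in one of the two extensions. Thus the squares are complete and associative.
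For (2) use $\Lambda^+[x_1,\dots,x_l,x^nx_{l+1}]$, and for (3) use
$\Lambda^+[T_1,\dots,T_k,x_{l+1}]$. The last statement holds because associativity is vacuous for
two colours.
\end{proof}

The third operation is modelled on Williams' elementary equivalence of matrices
\cite[\S7.2]{LM1995}. It allows us to shrink the vertex set.

\begin{lemma}\label{lem:corner}
Suppose that $(C_1,\dots,C_k,UW)$ is realisable, where $U$ and $W$ are rectangular matrices over
$\NN$. Then $(WC_1U,\dots,WC_kU)$ is realisable.
\end{lemma}
\begin{proof}
Let $\Lambda$ realise the first family, and let $V$ index the rows of $W$. Choose a set $\Uu$ of
arrows with ranges in $\Lambda^0$ and sources in $V$ which is counted by $U$, and a set $\Ww$ of
arrows with ranges in $V$ and sources in $\Lambda^0$ which is counted by $W$. There is a range- and
source-preserving bijection $(u,w)\mapsto[uw]$ from the composable pairs in $\Uu\times\Ww$ to
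$\Lambda^{e_{k+1}}$. Put $\Gamma^0=V$. For $n\in\NN^k\setminus\{0\}$, write $|n|=\sum_i n_i$ and
put
\[
\Gamma^n=\{(w,\lambda,u)\in\Ww\times\Lambda^{(n,|n|-1)}\times\Uu : s(w)=r(\lambda),\
s(\lambda)=r(u)\}.
\]
The triple $(w,\lambda,u)$ has range $r(w)$ and source $s(u)$, and the composition
\[
(w,\lambda,u)(w',\lambda',u')=(w,\lambda[uw']\lambda',u')
\]
is associative. For nonzero $m,n$ we have
\[
(m+n,|m+n|-1)=(m,|m|-1)+e_{k+1}+(n,|n|-1),
\]
so $\Gamma$ inherits the factorisation property from $\Lambda$. Its coordinate matrices are the
$WC_iU$.
\end{proof}

\section{From commuting matrices to \texorpdfstring{$k$}{k}-graphs}\label{sec:existence}

We can now state our main theorem.

\begin{theorem}\label{thm:existence}
Let $A_1,\dots,A_k\in M_V(\NN)$ be commuting primitive matrices. Suppose that they are
diagonalisable or, more generally, that they all belong to $\QQ[C]$ for some $C\in M_V(\QQ)$. Then
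there are $p\ge1$ and a $k$-graph $\Lambda$ with coordinate matrices $A_1^p,\dots,A_k^p$. If
$|V|\ge2$, then $\Lambda$ can be chosen to be aperiodic, and then $C^*(\Lambda)$ is simple.
\end{theorem}

The second hypothesis is more general than the first because commuting diagonalisable rational
matrices generate a finite product of number fields, and such a $\QQ$-algebra has a single
generator. It also holds whenever the minimal and characteristic polynomials of one of the $A_i$
coincide. Observe that the graded $K$-theory of $\Lambda$ is $G(A)$ with its action restricted to
$p\ZZ^k$.

When $|V|=1$ a product of $1$-graphs proves the theorem, so we suppose that $|V|\ge2$. Then each
$A_i$ has spectral radius greater than $1$. Put
\[
\Aa=\QQ[C],\qquad \Aa_\RR=\RR[C]\qquad\text{and}\qquad\Oo=\Aa\cap M_V(\ZZ).
\]
Commuting primitive matrices have the same left and right Perron eigenvectors. So the powers of
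each $A_i$, divided by their spectral radii, converge to one and the same rank-one idempotent
$\Pi\in\Aa_\RR$, which has positive entries. The formula $X\Pi=\rho(X)\Pi$ defines a homomorphism
$\rho:\Aa_\RR\to\RR$ which is strictly positive on nonzero matrices with nonnegative entries. We
call a sequence $(X_n)$ in $\Aa$ \emph{dominant} if there are real numbers $t_n\to\infty$ such that
$X_n/t_n\to\Pi$.

Our first two lemmas express dominant sequences using polynomials with nonnegative coefficients.
The role played by the absence of other positive eigenvalues is familiar from Handelman's work on
companion matrices \cite{H1992}.

\begin{lemma}\label{lem:generator}
There is a matrix $B\in\Oo$ with positive entries such that $\QQ[B]=\Aa$ and, for some $r\ge|V|$,
the idempotent $\Pi$ lies in the interior in $\Aa_\RR$ of the cone $\sum_{j=0}^r\RR_{\ge0}B^j$.
\end{lemma}
\begin{proof}
Choose $a$ large and then $\varepsilon>0$ small. Then $\Pi+\varepsilon(C-a)(1-\Pi)$ has positive
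entries, and its eigenvalues on the range of $1-\Pi$ have negative real part. It follows that
$\Pi$, and hence $C$, is a polynomial in this matrix, so it generates $\Aa_\RR$. These three
properties are open and are preserved by positive scalars, so some $B\in\Oo$ has them.

Suppose that $\Pi$ is not interior to the convex cone generated by all the powers of $B$. Then
there is a nonzero linear functional $\ell$ on $\Aa_\RR$ such that $\ell(\Pi)\le0$ and
$\ell(B^n)\ge0$ for all $n$. Since $B^n/\rho(B)^n\to\Pi$, we have $\ell(\Pi)=0$. Hence
\[
\sum_{n\ge0}\ell(B^n)z^n=\ell\big((1-zB)^{-1}(1-\Pi)\big)
\]
is a rational function which vanishes at infinity and has no pole on the positive real axis. Its
Taylor coefficients are nonnegative, so by Pringsheim's theorem it has no poles at all, and is
therefore zero. This forces $\ell=0$, a contradiction. Finally, $\Pi$ is interior to a simplex
contained in the cone, and the vertices of that simplex involve only finitely many powers of $B$.
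\end{proof}

We fix such a $B$, and an integer $m\ge1$ such that $m\Oo\subseteq\ZZ[B]$.

\begin{lemma}\label{lem:positive}
Let $F$ be a finite, possibly empty, subset of $\Oo$. If $(X_n)$ is a dominant sequence in the ring
$\ZZ[B,F]$, then $X_n$ belongs to the semiring $\NN[B,F]$ for all large $n$.
\end{lemma}
\begin{proof}
The image of $\NN[B,F]$ in the finite group $\ZZ[B,F]/\ZZ[B]$ is a generating submonoid, so it is
the whole group. We can therefore subtract from each $X_n$ an element of a fixed finite subset of
$\NN[B,F]$ to obtain a dominant sequence in $\ZZ[B]$. So suppose that $F=\emptyset$.

Let $S=\sum_{j=0}^rB^j$. The set $Y=\ZZ[B]\cap\sum_{j=0}^r[0,1)B^j$ is finite, and $1,B,\dots,B^r$
span $\ZZ[B]$ over $\ZZ$, so $Y+aS\subseteq\NN[B]$ for some $a\in\NN$. For large $n$,
Lemma~\ref{lem:generator} gives $X_n-aS=\sum_{j=0}^r t_jB^j$ with all $t_j\ge0$. Then $X_n$ lies in
$\sum_j\lfloor t_j\rfloor B^j+Y+aS\subseteq\NN[B]$.
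\end{proof}

If each $A_i$ had a power in $\ZZ[B]$, then Lemmas \ref{lem:positive} and~\ref{lem:substitution}
would already give a realisable power. But modulo $m$ we can only expect a power of $A_i$ to be
idempotent, and there may be more idempotents than any singly generated subring can contain. The
key step is the next proposition, which exhibits such a power as a root of a well-behaved
polynomial over $\ZZ[B]$.

\begin{prop}\label{prp:root}
Fix $i\le k$. For all sufficiently large $n$ such that $E:=A_i^n$ satisfies $E^2-E\in m\Oo$, there
is a monic cubic polynomial $g(t)$ over $\ZZ[B,E]$ such that
\begin{enumerate}
\item the coefficients of $g$ are matrices with nonnegative entries;
\item $(t-E)g(t)=t^4-\sum_{j=0}^3p_j(B)t^j$ for some $p_j\in\NN[x]$; and
\item $g(E)\in1+A_*\Oo$ and $\det g(E)\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\gamma=E^2-E\in m\Oo$, and let
\[
h(t)=(t+E-1)(t^2+t-1-\gamma)-4\gamma=t^3+h_2t^2+h_1t+h_0.
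\]
Then $h(E)=(2E-1)^2-4\gamma=1$, and
\[
(t-E)h(t)=(t^2-t-\gamma)(t^2+t-1-\gamma)-4\gamma t+4\gamma E
\]
has coefficients in $\ZZ+m\Oo\subseteq\ZZ[B]$. We will correct the signs by altering the $h_j$
modulo $mA_*\Oo$.

Let $\theta=\rho(E)$, so that $\theta\to\infty$ and $E/\theta\to\Pi$ as $n\to\infty$. Each $h_j$ is
a fixed integer polynomial in $E$ of degree $3-j$, so $\theta^{j-3}h_j$ converges to a real
multiple of $\Pi$. The group $mA_*\Oo$ is a lattice in the vector space $A_*\Aa_\RR$, which
contains $\Pi$. So every real multiple of $\Pi$ is within a fixed distance of this lattice, and we
can choose
\[
g_j\in h_j+mA_*\Oo\qquad\text{such that}\qquad(\theta/2)^{j-3}g_j\to\Pi\qquad(j=0,1,2).
\]
Let $g(t)=t^3+g_2t^2+g_1t+g_0$. Its coefficients lie in $\ZZ[B,E]$, and $g(E)\in1+A_*\Oo$. Putting
the commutative algebra $\Aa$ in triangular form shows that the polynomial
$z\mapsto\det(g(E)+zmA_*)$ is not identically zero. So by adding $zmA_*$ to $g_0$ for some
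$z\in\{0,\dots,|V|\}$ we obtain~(3) without affecting the limits.

For large $n$ the $g_j$ have positive entries, giving~(1). With $g_3=1$ and $g_{-1}=0$, the
coefficient of $t^j$ in $t^4-(t-E)g(t)$ is $Eg_j-g_{j-1}$. It belongs to $\ZZ[B]$ because $g\equiv
h$ modulo $m\Oo$. Moreover $(\theta/2)^{j-4}(Eg_j-g_{j-1})$ converges to $\Pi$ for $1\le j\le3$,
and to $2\Pi$ for $j=0$. So these coefficients form dominant sequences, and
Lemma~\ref{lem:positive} gives~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Since $\Oo/m\Oo$ is finite, there are arbitrarily large $n$ for which all the $A_i^n$ are
idempotent modulo $m\Oo$. Fix one to which Proposition~\ref{prp:root} applies for every $i$. Put
$E_i=A_i^n$ and $R=\ZZ[B,E_1,\dots,E_k]$, and let $g_i(t)=\sum_jg_{i,j}t^j$ and $p_{i,j}$ be the
resulting polynomials. Define
\[
T_i=\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&0&0&1\\p_{i,0}&p_{i,1}&p_{i,2}&p_{i,3}\end{pmatrix},\qquad
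u_i=\begin{pmatrix}1\\E_i\\E_i^2\\E_i^3\end{pmatrix},\qquad
w_i=\begin{pmatrix}g_{i,0}&g_{i,1}&g_{i,2}&1\end{pmatrix}.
\]
Acting on row vectors, $T_i(B)$ is multiplication by $t$ on $R[t]/((t-E_i)g_i(t))$ in the basis
$1,t,t^2,t^3$. In this ring $t^jg_i(t)=E_i^jg_i(t)$. So
\begin{equation}\label{eq:rank one}
g_i(T_i(B))=u_iw_i,\qquad w_iT_i(B)=E_iw_i\qquad\text{and}\qquad w_iu_i=g_i(E_i).
\end{equation}

Let $\Lambda_B$ be the $1$-graph with matrix $B$, and let $\Sigma$ be the $(k+1)$-graph
$\Lambda_B[x,T_1,\dots,T_k]$ of Lemma~\ref{lem:substitution}. Its coordinate matrices are
$S_0=1\otimes B$ and $S_i=\widehat T_i(B)$, which we regard as $4^k\times4^k$ matrices over $R$.
Put
\[
Q=\prod_{i=1}^kg_i(S_i)
 =\sum_{j\in\{0,1,2,3\}^k}S_1^{j_1}\cdots S_k^{j_k}\,(1\otimes g_{1,j_1}\cdots g_{k,j_k}).
\]
Each $g_{1,j_1}\cdots g_{k,j_k}$ has nonnegative entries and commutes with $B$, so it extends
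$\Lambda_B$. Parts (3), (2) and (1) of Lemma~\ref{lem:extension}, in that order, show that $Q$
extends $\Sigma$. Thus $(S_0,\dots,S_k,Q)$ is realisable.

Form the Kronecker products $U=u_1\otimes\dots\otimes u_k$ and $W=w_1\otimes\dots\otimes w_k$ over
$R$, and put $c=\prod_ig_i(E_i)$. As integer matrices, $U$ and $W$ have nonnegative entries. By
\eqref{eq:rank one} we have $Q=UW$ and $WP(S_0,\dots,S_k)U=cP(B,E_1,\dots,E_k)$ for every
polynomial $P$. So Lemmas \ref{lem:substitution} and~\ref{lem:corner} show that
\begin{equation}\label{eq:ideal}
(cY_1,\dots,cY_k)\text{ is realisable whenever }Y_1,\dots,Y_k\in\NN[B,E_1,\dots,E_k].
\end{equation}

Since $\det c\ne0$, the ring $R/cR$ is finite. We claim that each $E_i$ is invertible in it. If
not, some maximal ideal of $R$ contains $c$ and $E_i$. As $\Oo$ is integral over $R$, some maximal
ideal of $\Oo$ then contains $c$ and $A_i$, which is impossible because $c\in1+A_*\Oo$. So
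whenever $q$ is a multiple of the order of $(R/cR)^\times$, the matrix $Y_{i,q}=c^{-1}(E_i^q-1)$
belongs to $R$. Since $Y_{i,q}/\rho(E_i)^q\to\Pi/\rho(c)$ and $\rho(c)>0$, these matrices form a
dominant sequence. By Lemma~\ref{lem:positive} and \eqref{eq:ideal}, for some large $q$ there is a
$k$-graph $\Gamma$ with coordinate matrices $E_i^q-1$, and we may assume that these have positive
entries. Then
\[
\Lambda:=\Gamma[1+x_1,\dots,1+x_k]
\]
has coordinate matrices $A_i^p$, where $p=nq$.

It remains to check aperiodicity. The $k$-graph $\Delta$ used to construct $\Lambda$ is a product
of $k$ free monoids on two letters. Given $a\ne b$ in $\NN^k$, choose $i$ with $a_i\ne b_i$, and
choose $\delta\in\Delta^{(a\vee b)+e_i}$ whose $i$th word has different letters in positions
$a_i+1$ and $b_i+1$. Then $\delta(a,a+e_i)\ne\delta(b,b+e_i)$. Since $\Gamma$ has no sources, every
vertex of $\Lambda$ is the range of a path of the form $(\delta,\lambda)$. So $\Lambda$ is
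aperiodic. Its coordinate matrices have positive entries, so $C^*(\Lambda)$ is simple.
\end{proof}

\begin{example}
Let $K\subseteq\RR$ be a number field of degree $e\ge2$, and let $\lambda_1,\dots,\lambda_k$ be
Perron numbers, each of which generates $K$. Handelman proved that an integer matrix with a simple,
positive, irrational eigenvalue exceeding the others in modulus is similar over $\ZZ$ to one whose
large powers have positive entries \cite{H1981}. Apply this to multiplication by $\lambda_1$ on the
ring of integers of $K$. The $\lambda_i$ share their Perron idempotent, so in the resulting basis
large powers of all of them have positive entries. Theorem~\ref{thm:existence} gives an aperiodic
$k$-graph whose coordinate matrices have spectral radii $\lambda_1^p,\dots,\lambda_k^p$ for some
$p$. It has $e$ vertices, which is the fewest possible.
\end{example}

For the next corollary, let $\sigma_M$ denote the edge shift of a primitive matrix $M$. The
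\emph{dimension representation} maps $\Aut(\sigma_M^n)$ to the group of order automorphisms of the
dimension group of $M$ which commute with $M^n$ (see \cite{BLR1988,HKS2022}).

\begin{cor}
Let $M$ be a diagonalisable primitive matrix, and let $H$ be a finitely generated abelian group of
diagonalisable order automorphisms of its dimension group which commute with $M$. Then for some
$n\ge1$ the dimension representation of $\Aut(\sigma_M^n)$ has a homomorphic section over a
finite-index subgroup of $H$.
\end{cor}
\begin{proof}
Choose generators $h_0,\dots,h_r$ of $H$ whose product is $1$. They are linear maps of the range of
$M$ in $\QQ^V$, and we extend them by zero on its kernel. For large $j$ the matrices $A_i=M^jh_i$
have integer entries. These entries are positive for large $j$, because after normalisation $A_i$
converges to a positive multiple of the Perron idempotent of $M$. Fix such a $j$.
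Theorem~\ref{thm:existence} gives an $(r+1)$-graph $\Lambda$ with coordinate matrices $A_i^p$,
whose product is $M^n$ for $n=jp(r+1)$.

The group $\ZZ^{r+1}$ acts by shifts on the two-sided path space of $\Lambda$ \cite{KP2003}.
Reading a path along the diagonal identifies the shift by $(1,\dots,1)$ with $\sigma_M^n$. The
shift by $e_i$ takes a sequence $(\mu_l\nu_l)_l$ with $d(\mu_l)=e_i$ to $(\nu_l\mu_{l+1})_l$. It is
thus the conjugacy attached to an elementary equivalence of $M^n$ with itself, and it acts on the
dimension group as $A_i^p$. So the image of an abelian subgroup of $\Aut(\sigma_M^n)$ contains
every $A_i^{p(r+1)}M^{-n}=h_i^{p(r+1)}$. It therefore contains a free abelian subgroup of finite
index in $H$, and lifting a basis gives the section.
\end{proof}

\begin{rmk}\label{rmk:open1}
We do not know whether Theorem~\ref{thm:existence} holds for commuting primitive matrices which do
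not lie in a singly generated algebra.
\end{rmk}

\section{A parity obstruction}\label{sec:parity}

Eventual statements about primitive matrices usually hold for all large powers. Our second theorem
shows that Theorem~\ref{thm:existence} does not.

\begin{theorem}\label{thm:parity}
There are commuting diagonalisable integer matrices $A_1,\dots,A_{11}$ with positive entries such
that $(A_1^{p_1},\dots,A_{11}^{p_{11}})$ is not realisable for any odd positive integers $p_i$.
Moreover, $G(A)$ is not isomorphic, as an ordered $\ZZ^{11}$-module, to the dimension module of any
finite $11$-graph.
\end{theorem}

The obstruction comes from the signs of the factorisation bijections. For matrices $X,Y,Z$ over
$\NN$ with totally ordered index sets, define a matrix $\alpha(X,Y,Z)$ over $\ZZ/2$ whose $(v,w)$
entry is
\[
\sum_{b<b'}Z(b,w)Z(b',w)\Big(\sum_{a>a'}X(v,a)X(v,a')Y(a,b)Y(a',b')
 +\sum_a\tbinom{X(v,a)}{2}Y(a,b)Y(a,b')\Big).
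\]
It depends only on the entries of $X,Y,Z$ modulo $4$. Cocycles of this kind appear in work of Igusa
\cite{I1984}, and the phenomenon below is a combinatorial relative of the failure of Steenrod's
realisation problem for group actions on Moore spaces \cite{C1981}. We need no results from either
source.

\begin{lemma}\label{lem:signs}
If $C=(C_1,\dots,C_k)$ is realisable on a totally ordered set $V$, then there are matrices
$\tau(m,n)\in M_V(\ZZ/2)$ such that, for all $l,m,n\in\NN^k$,
\[
\tau(l,m)C^n+\tau(l+m,n)+C^l\tau(m,n)+\tau(l,m+n)=\alpha(C^l,C^m,C^n).
\]
\end{lemma}
\begin{proof}
Let $\Lambda$ realise $C$, and totally order each set $v\Lambda^nw$. Order the composable pairs
$(\mu,\nu)\in v\Lambda^m\times\Lambda^nw$ lexicographically by $(s(\mu),\mu,\nu)$. Composition is
then a bijection between ordered sets; let $\tau(m,n)(v,w)$ be its parity.

Now consider the composable triples $(\lambda,\mu,\nu)$ in $v\Lambda^l\times\Lambda^m\times
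\Lambda^nw$, and write $a=s(\lambda)$ and $b=s(\mu)$. If we order them by $(b,a,\lambda,\mu,\nu)$,
then composing $\lambda$ and $\mu$ first shows that their bijection with $v\Lambda^{l+m+n}w$ has
parity $(\tau(l,m)C^n+\tau(l+m,n))(v,w)$. If we order them by $(a,\lambda,b,\mu,\nu)$, then
composing $\mu$ and $\nu$ first shows that the same bijection has parity
$(C^l\tau(m,n)+\tau(l,m+n))(v,w)$. The two orders disagree precisely on the pairs of triples with
$b<b'$ and $(a,\lambda)>(a',\lambda')$, and $\alpha$ counts these pairs.
\end{proof}

Let $X$ be a triangulation of real projective $3$-space with vertex set $I=\{1,\dots,k\}$; we can
take $k=11$ \cite{W1970}. Let $q:\widetilde X\to X$ be the double cover by the $3$-sphere. By a
\emph{face} we mean a nonempty simplex of $X$; neither $\emptyset$ nor $I$ is a face. For a face
$S$, let $V_S$ be the set of its two lifts to $\widetilde X$. For every other $S\subseteq I$, let
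$V_S$ be a single point. For $S\subsetneq T\subseteq I$ we define a $V_S\times V_T$ matrix $D(S,T)$
as follows. If $S$ and $T$ are faces, it is the permutation matrix recording inclusion of lifts. If
$S=\emptyset$ and $T$ is not a face, it is $(2)$. In every other case all its entries are $1$.
Inspection of the cases gives $D(R,S)D(S,T)=D(R,T)$.

Let $N_i$ be the matrix on $\bigsqcup_SV_S$ whose only nonzero blocks are the $D(S,S\cup\{i\})$
with $i\notin S$. The $N_i$ commute, and $N_i^2=0$.

\begin{prop}\label{prp:obstruction}
No family of matrices $C_i$ such that $C_i\equiv N_i\oplus0\pmod4$ for all $i$ is realisable.
\end{prop}
\begin{proof}
Suppose otherwise, and take $\tau$ from Lemma~\ref{lem:signs}. For $R\subsetneq S\subsetneq T$, let
$t(R,S,T)$ be the $V_R\times V_T$ block of $\tau(1_{S\setminus R},1_{T\setminus S})$. Modulo $4$,
the only nonzero blocks of $C^{1_J}$ are the $D(S,S\cup J)$ with $S\cap J=\emptyset$. So for each
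chain $S_0\subsetneq S_1\subsetneq S_2\subsetneq S_3$, writing $D_{ij}=D(S_i,S_j)$ and
$t_{ijl}=t(S_i,S_j,S_l)$, we have
\begin{equation}\label{eq:cocycle}
t_{012}D_{23}+t_{023}+D_{01}t_{123}+t_{013}=\alpha(D_{01},D_{12},D_{23}).
\end{equation}

We interpret these equations using cochains with coefficients in $\ZZ/2$ on barycentric
subdivisions. A chain of faces is a simplex of the subdivision of $X$, and its lifts to
$\widetilde X$ correspond to the elements of $V_S$ for any one $S$ in the chain. Let
$Y=\widetilde X\times_X\widetilde X$, which is a disjoint union of two $3$-spheres, and let
$q_1,q_2:Y\to\widetilde X$ be the projections. As $R,S,T$ range over faces, the matrices $t(R,S,T)$
define a $2$-cochain $\xi$ on $Y$; the rows $t(\emptyset,S,T)$ and the columns $t(S,T,I)$ define
$1$-cochains $\eta$ and $\zeta$ on $\widetilde X$; and the scalars $t(\emptyset,S,I)$ define a
$0$-cochain $\beta$ on $X$.

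Consider chains whose members are faces, $\emptyset$ or $I$. Unless both $\emptyset$ and $I$ occur,
$D_{03}$ has entries in $\{0,1\}$, so there are no pairs for $\alpha$ to count. For a chain
$\emptyset\subsetneq S\subsetneq T\subsetneq I$, the right-hand side of \eqref{eq:cocycle} is $1$
exactly when $D(S,T)$ reverses the orders of $V_S$ and $V_T$. These values form a $1$-cocycle
$\omega$ which classifies the cover $q$. Writing $f_!$ for the transfer along a cover $f$, which
sums over lifts and commutes with the coboundary $\delta$, we can rewrite \eqref{eq:cocycle} as
\[
\delta\xi=0,\qquad\delta\eta=(q_2)_!\xi,\qquad\delta\zeta=(q_1)_!\xi,\qquad
q_!\eta+q_!\zeta+\delta\beta=\omega.
\]
Since $H^2(Y;\ZZ/2)=0$, we have $\xi=\delta\chi$ for some $\chi$. Then $\eta+(q_2)_!\chi$ and
$\zeta+(q_1)_!\chi$ are $1$-cocycles on a $3$-sphere, and hence are coboundaries. As $q\circ
q_1=q\circ q_2$, it follows that $q_!\eta+q_!\zeta$ is a coboundary. So $\omega$ is a coboundary,
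contradicting the connectedness of $\widetilde X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Let $P_i$ be the diagonal projection onto the blocks $V_S$ with $i\in S$. Then $N_iP_i=N_i$,
$P_iN_i=0$, and $P_j$ commutes with $N_i$ for $j\ne i$. So the matrices $L_i=N_i+4P_i$ commute and
satisfy $L_i^2=4L_i$. Add two further vertices, write $\one$ for the column of ones, and put
\[
\iota=\begin{pmatrix}1\\-4\one^t\\0\end{pmatrix},\quad
\pi=\begin{pmatrix}1&0&-4\one\end{pmatrix},\quad
u=\begin{pmatrix}4\one\\1\\1\end{pmatrix},\quad
w=\begin{pmatrix}4\one^t&1&1\end{pmatrix}.
\]
Then $\pi\iota=1$, $\pi u=0$, $w\iota=0$ and $wu\ne0$. So the matrices
\[
A_i=1+\iota L_i\pi+4a\,uw
\]
commute and are diagonalisable, and they have positive entries when the integer $a$ is large. They
satisfy $A_i^p\equiv1+p(N_i\oplus0)\pmod4$ for all $p$.

Suppose that the $p_i$ are odd and $(A_i^{p_i})_i$ is realisable. Lemma~\ref{lem:substitution}
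implies that $(p_i(A_i^{p_i}+3))_i$ is realisable. But this family is congruent to
$(N_i\oplus0)_i$ modulo $4$, contradicting Proposition~\ref{prp:obstruction}.

Finally suppose that $C$ is realisable and $G(C)\cong G(A)$. Apply Lemma~\ref{lem:SE} with $l$
divisible by $4$. The family $(C_1,\dots,C_k,C_*^l)$ is realisable by
Lemma~\ref{lem:substitution}, so Lemma~\ref{lem:corner} shows that the matrices $WC_iU=A_*^lA_i$
are realisable. Hence so are the matrices $A_*^lA_i+3$. Since $A_*^l\equiv1\pmod4$, this gives the
same contradiction.
\end{proof}

\begin{rmk}\label{rmk:open2}
We have made no attempt to minimise the rank, and we do not know whether there is such an example
with three matrices.
\end{rmk}

\section{Undecidability of the existence problem}\label{sec:undecidable}

Our last theorem shows what happens without primitivity, and what happens if we do not pass to
powers.

\begin{theorem}\label{thm:undecidable}
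\begin{enumerate}
\item There is no algorithm which decides, given commuting diagonalisable matrices $A_1,A_2,A_3$
    over $\NN$ with no zero rows, whether $(A_1^p,A_2^p,A_3^p)$ is realisable for some $p\ge1$.
\item Deciding whether a finite $3$-coloured graph is the skeleton of a $3$-graph is NP-complete.
\end{enumerate}
\end{theorem}

Both parts follow from the next proposition, in which the associativity condition imposes the
relations of a group.

\begin{prop}\label{prp:encoding}
Given a finite presentation of a group $G$ and a word representing $g\in G$, one can construct in
polynomial time commuting matrices $A_1,A_2,A_3$ over $\NN$ with no zero rows such that
$A_1^2=A_1$, $A_2^2=A_2$, $A_3^2=2A_3$, and the following holds. For each $m\ge1$, the family
$(A_1,A_2,mA_3)$ is realisable if and only if $G$ acts on a set of size $4m$ which has a subset $U$
with $|U|=2m$ and $|U\cap gU|=m$.
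\end{prop}
\begin{proof}
We first put the presentation in a convenient form. Attach a cylinder to the presentation complex
along the loop for $g$, and triangulate, so that $g$ is represented by an embedded cycle. Subdivide
every edge in two. Choose an edge $y_1$ of this cycle, with endpoints $v_0,v_1$. Add a parallel
edge $y_2$, and a $2$-cell bounded by $y_2$ and the rest of the cycle. Give all these edges colour
$1$, and give each of them a parallel edge of colour $2$, joined to it by a bigon. The other
$2$-cells are attached along embedded cycles of even length, and we reattach them so that their
colours alternate. We now have a connected $2$-complex with fundamental group $G$ whose $2$-cells
are attached along a set $\Zz$ of embedded alternating cycles, and in which $y_1$ and $y_2$ form a
loop representing $g$ up to conjugacy and inversion.

Let $L=\{0,1\}^2$. Each edge $y\ne y_1,y_2$ has one \emph{piece}, namely a copy of $\partial
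y\times L$. For $j=1,2$, the edge $y_j$ has the two pieces
\[
\{(v_0,l):l_1=\epsilon\}\cup\{(v_1,l):l_j=\epsilon\}\qquad(\epsilon=0,1).
\]
We define sets $V_S$ for $S\subseteq\{1,2,3\}$ by the following table, where $i=1,2$.
\[
\begin{array}{ll}
V_\emptyset=\Zz,&V_{3}=\text{a second copy of }\Zz,\\
V_{i}=\{\text{pieces of edges of colour }i\},\quad&V_{i3}=\{\text{edges of colour }i\},\\
V_{12}=\{\text{vertices}\}\times L,&V_{123}=\{\text{vertices}\}.
\end{array}
\]
As before, $N_i$ will be supported on the blocks $V_S\times V_{S\cup\{i\}}$ with $i\notin S$, and
$P_i$ is the projection onto the $V_S$ with $i\in S$. The matrices $N_1$ and $N_2$ have entries $0$
and $1$. In the left column they join each cycle to the pieces of its edges, and each piece to its
elements. In the right column they join each cycle to its edges, and each edge to its endpoints.
The nonzero entries of $N_3$ are
\[
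N_3(z,z)=4,\qquad N_3(T,y)=|T|/2\qquad\text{and}\qquad N_3((v,l),v)=1,
\]
for cycles $z$, pieces $T$ of edges $y$, and vertices $v$. Each vertex of a cycle lies on exactly
one of its edges of each colour, so $N_1N_2=N_2N_1$ and this matrix has entries $0$ and $1$. The
pieces of $y$ partition $\partial y\times L$, and each has half its elements over either endpoint,
so $N_3$ commutes with $N_1$ and $N_2$. Put
\[
A_1=N_1+P_1,\qquad A_2=N_2+P_2\qquad\text{and}\qquad A_3=N_3+2P_3.
\]
These matrices commute, have no zero rows, and satisfy the stated quadratic equations.

The skeleton for $(A_1,A_2,mA_3)$ is obtained from that for $(N_1,N_2,mN_3)$ by adding, at each
vertex of each $V_S$ with $i\in S$, loops of colour $i$ indexed by a set which depends only on $i$.
A path with distinct colours whose ends lie in $V_S$ and $V_T$ avoids the loops exactly when its
length is $|T\setminus S|$. So squares in the larger skeleton restrict to the smaller one.
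Conversely, squares in the smaller one extend by letting each loop slide, keeping its index, past
every edge of another colour. Both operations preserve associativity. So it suffices to decide when
$(N_1,N_2,mN_3)$ is realisable.

For a cycle $z$, an edge $y$ or a vertex $v$ in the right column of the table, let $\Omega_z$,
$\Omega_y$ or $\Omega_v$ be the set of edges of colour $3$ in this skeleton with that source. Each
has $4m$ elements. Ranges divide $\Omega_v$ into four equal parts labelled by $L$, and divide
$\Omega_{y_j}$ into two halves labelled by $\epsilon$. The squares of colours $1$ and $2$ are
forced. The remaining squares amount to bijections $\Omega_z\to\Omega_y$ for each edge $y$ of $z$,
and $\Omega_y\to\Omega_v$ for each $v\in\partial y$. These are arbitrary, except that the half of
$\Omega_{y_j}$ labelled $\epsilon$ must go to $\{l_1=\epsilon\}\subseteq\Omega_{v_0}$ and to
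$\{l_j=\epsilon\}\subseteq\Omega_{v_1}$. Associativity says that for each vertex $v$ of each cycle
$z$, the two composite maps $\Omega_z\to\Omega_v$ agree.

The maps $\Omega_y\to\Omega_v$ define a transport along each edge $y$, that is, a bijection between
the sets $\Omega_v$ at its two ends. Suitable maps $\Omega_z\to\Omega_y$ exist precisely when
transport around each $z$ is the identity, in which case transport defines an action of $G$ on
$\Omega_{v_1}$. So the family is realisable if and only if there is such a system of transports in
which the transport $f_j$ along $y_j$ carries $\{l_1=0\}\subseteq\Omega_{v_0}$ onto
$\{l_j=0\}\subseteq\Omega_{v_1}$ for $j=1,2$.

Given such a system, $f_2f_1^{-1}$ carries $U=\{l_1=0\}\subseteq\Omega_{v_1}$ onto $\{l_2=0\}$, and
these sets meet in $m$ points. Conversely, every action of $G$ on $4m$ points comes from a system
of transports which is trivial around each $z$. If the action has a subset as in the statement,
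then there is a set $U$ of size $2m$ in the fibre over $v_1$ such that $U$ and $f_2f_1^{-1}(U)$ cut
that fibre into four equal parts. Identify the fibres with the sets $\Omega_v$ so that these two
subsets become $\{l_1=0\}$ and $\{l_2=0\}$, and $f_1^{-1}(U)$ becomes
$\{l_1=0\}\subseteq\Omega_{v_0}$. This gives a system of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
For (1) we use Slobodskoi's theorem \cite{S1981}, in the form given in \cite[Theorem~2.1]{BW2015}:
there is a finitely presented group $G$ for which no algorithm decides whether a given word $g$ has
nontrivial image in some finite quotient. The matrices of Proposition~\ref{prp:encoding} are
diagonalisable, and
\[
(A_1^p,A_2^p,A_3^p)=(A_1,A_2,2^{p-1}A_3).
\]
If this family is realisable, then $g$ acts nontrivially on a finite $G$-set. Conversely, suppose
that $g$ has nontrivial image in a finite quotient $F$. Let $G$ act on $\{0,1\}^F$ by translation,
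and let $U$ be the set of functions which vanish at the identity. Then $U$ contains half of the
functions and $U\cap gU$ contains a quarter of them, so the family is realisable for $p=|F|-1$.
This proves~(1).

The problem in (2) belongs to NP because a collection of squares can be checked in polynomial
time. Goldmann and Russell \cite{GR2002} proved that deciding the solvability of a system of
equations, with constants, over any fixed finite nonabelian group is NP-complete. Take such a
system over the symmetric group $\mathfrak S_3$. Let $G$ be the quotient by these equations of the
free product of $\mathfrak S_3$ with the free group on the unknowns, and let $g$ be the image of a
$3$-cycle. A homomorphism $G\to\mathfrak S_3$ which does not kill $g$ induces an automorphism of
$\mathfrak S_3$, so one exists if and only if the system has a solution.

A permutation $h\in\mathfrak S_4$ satisfies $|U\cap hU|=1$ for some two-element set $U$ exactly
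when it moves one of the three partitions of four points into pairs. The action on these partitions
is a split surjection $\mathfrak S_4\to\mathfrak S_3$. So Proposition~\ref{prp:encoding} with $m=1$
shows that the system has a solution if and only if $(A_1,A_2,A_3)$ is realisable. The entries of
these matrices are at most $4$, so the corresponding $3$-coloured graph has polynomial size.
\end{proof}

\end{document}
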